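\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\liml}{\overset{\mathcal{L}}{\longrightarrow}}
\newcommand{\as}{\qquad\text{a.s.}}

\begin{document}
\title[The center of mass of the elephant random walk]
{An elementary approach to the center of mass of the elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elephant random walk; Center of mass; Quadratic strong law; Law of the iterated logarithm; Asymptotic normality}

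\begin{abstract}
We give a short proof of the limit theorems of Bercu and Laulin for the center of mass of the elephant random walk, in every dimension and in all three regimes. In the diffusive regime, one exponential martingale yields both the asymptotic normality and the sharp upper bound in the law of the iterated logarithm. The quadratic strong law then follows by telescoping an explicit quadratic polynomial. We use no matrix normalization, no urn theory, no Brownian approximation and no earlier result on the walk.
\end{abstract}
\maketitle

\section{Introduction}
\label{S-I}

The center of mass of a walk $S_n=X_1+\cdots+X_n$ in $\dR^d$ is the average of its positions,
\[
G_n=\frac1n\sum_{k=1}^n S_k.
\]
For independent and identically distributed steps, it was studied by Grill \cite{Grill} and by Lo and Wade \cite{LoWade}. Here $(S_n)$ is the elephant random walk (ERW), due to Sch\"utz and Trimper \cite{ST} on $\dZ$ and treated on $\dZ^d$ in \cite{BL19}. Its steps belong to the set $\cE=\{\pm e_1,\ldots,\pm e_d\}$ of signed basis vectors, and $X_1$ is uniform on $\cE$. Given $\cF_n=\sigma(X_1,\ldots,X_n)$, one of the first $n$ steps is recalled uniformly at random. With probability $p\in[0,1]$, the step $X_{n+1}$ repeats it. Otherwise, $X_{n+1}$ is uniform among the other $2d-1$ elements of $\cE$. Put
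\[
a=\frac{2dp-1}{2d-1}\in[-1,1].
\]
The walk is called diffusive if $a<1/2$, critical if $a=1/2$ and superdiffusive if $a>1/2$. The critical case corresponds to $p=(2d+1)/(4d)$.

Bercu and Laulin \cite{BL21} determined the behavior of $G_n$ in each regime. They write $G_n$ as a combination of two vector martingales which grow at different speeds. They then apply the matrix-normalized central limit theorem of Touati \cite{Touati} and quadratic strong law of Chaabane and Maaouia \cite{CM}, together with the limit theorems for $S_n$ from \cite{BL19}. Chen and Laulin \cite{CL} adapted this method to a walk with amnesia.

Two other routes have since been found. Following Baur and Bertoin \cite{BB}, Bertenghi \cite{Bertenghi} deduced a functional central limit theorem for the ERW from Janson's theory of P\'olya urns \cite{Janson}. The diffusive asymptotic normality of $G_n$ is an immediate consequence, but weak convergence does not give the quadratic strong law or the law of the iterated logarithm. Zhang \cite{Zhang24} used his Gaussian approximation of stochastic algorithms \cite{Zhang16} to obtain many results on $G_n$, among them the exact law of the iterated logarithm. For $d=1$, Hu, Wang and Dong \cite{HWD} derived this law from a strong invariance principle and Strassen's theorem. Both routes thus start from a substantial theorem on the whole trajectory.

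Our purpose is to show that no such theorem is needed. We work with the projections $s_n$ and $g_n$ of $S_n$ and $G_n$ on a unit vector. In the diffusive regime, the proof rests on two observations.

First, up to a negligible error, $g_n$ is a single weighted sum of bounded martingale differences. The associated exponential martingale gives the asymptotic normality when its parameter is imaginary. When its parameter is real, it gives the iterated logarithm bound along geometric times. These times suffice, since an average moves slowly.

Second, the quadratic strong law is a telescoping sum. The quantity
\[
Q_n=\frac1{3n}\Bigl(g_n^2+\frac{2}{2-a}\,s_ng_n+\frac{2}{(1-2a)(2-a)}\,s_n^2\Bigr)
\]
satisfies
\[
\dE[Q_{n+1}-Q_n\mid\cF_n]=\frac1{n+1}\Bigl(\sigma^2-\frac{g_n^2}{n}+o(1)\Bigr)\as
\]
where $\sigma^2$ is the asymptotic variance. As $Q_n=O(\log\log n)$ by the first observation, summation gives $\sum_{k\le n}g_k^2/k^2\sim\sigma^2\log n$.

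Outside the critical regime, the only facts about martingales that we quote are Doob's maximal inequality and the convergence theorem for square-integrable martingales. In the critical regime, we also quote Stout's law of the iterated logarithm \cite{Stout}, once, for a real martingale with bounded increments.

The results are not new, and each device has a history. The martingale treatment of the ERW comes from \cite{Bercu18,BL19,CGS}, and our use of Kronecker's lemma follows \cite{CGS}. Exponential martingales and geometric times are classical tools \cite{Duflo,HH,Stout}. Summing the drift of a test function is the stochastic Lyapunov method, used for instance by Lai and Wei \cite{LW} and by Lamberton and Pag\`es \cite{LP}. Quadratic strong laws whose limit solves a Lyapunov equation were proved for stochastic algorithms by Pelletier \cite{Pelletier}. Our contribution is the direct proof obtained by applying these ideas to the pair $(s_n,g_n)$.

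Section \ref{S-MR} states the theorems and Section \ref{S-MA} reduces them to a scalar problem. Appendix \ref{A-A} proves the two martingale lemmas that we need. Appendix \ref{A-B} treats the almost sure statements, and Appendix \ref{A-C} the convergence in law.

\section{Main results}
\label{S-MR}

The theorems are numbered as in \cite{BL21}.

\subsection{The diffusive regime}
In this subsection $a<1/2$, and
\[
\sigma^2=\frac{2}{3(1-2a)(2-a)d}.
\]

\begin{thm}
\label{T-AS-D}
For every $\alpha>1/2$, and in particular for $\alpha=1$, the sequence $G_n/n^\alpha$ tends to zero almost surely.
\end{thm}

The next statement measures the almost sure fluctuations.

\begin{thm}
\label{T-QSL-D}
Almost surely,
\begin{equation}
\label{QSL-D}
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\frac{G_kG_k^T}{k^2}=\sigma^2I_d,
\qquad
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\frac{\|G_k\|^2}{k^2}=d\sigma^2,
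\end{equation}
and
\begin{equation}
\label{LIL-D}
\limsup_{n\to\infty}\frac{\|G_n\|^2}{2n\log\log n}\le\sigma^2.
\end{equation}
\end{thm}

\begin{rem}
The bound \eqref{LIL-D} is stronger than the one in \cite{BL21}. Indeed, for $a>-1$,
\[
\sigma^2=\frac1{d(a+1)^2}\Bigl(\frac1{1-2a}+\frac13-\frac2{2-a}\Bigr)
<\frac{\bigl(\sqrt3+\sqrt{1-2a}\bigr)^2}{3(a+1)^2(1-2a)d},
\]
and the right-hand side is the constant of \cite{BL21}. Equality in \eqref{LIL-D} is shown in \cite{Zhang24}, see also \cite{HWD}. We neither use nor reprove that lower bound. Our argument also covers $a=-1$, that is $d=1$ and $p=0$, where the martingales of \cite{BL21} are not defined.
\end{rem}

The same constant governs the fluctuations in law.

\begin{thm}
\label{T-CLT-D}
As $n\to\infty$,
\[
\frac{G_n}{\sqrt n}\liml\cN(0,\sigma^2I_d).
\]
\end{thm}

\subsection{The critical regime}
For $a=1/2$, logarithmic corrections appear.

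\begin{thm}
\label{T-AS-C}
For every $\alpha>1/2$, and in particular for $\alpha=1$, the sequence $G_n/(\sqrt n(\log n)^\alpha)$ tends to zero almost surely.
\end{thm}

\begin{thm}
\label{T-QSL-C}
Almost surely,
\begin{equation}
\label{QSL-C}
\lim_{n\to\infty}\frac1{\log\log n}\sum_{k=2}^n\frac{G_kG_k^T}{(k\log k)^2}=\frac4{9d}I_d,
\end{equation}
so that the limit is $4/9$ when $G_kG_k^T$ is replaced by $\|G_k\|^2$, and
\begin{equation}
\label{LIL-C}
\limsup_{n\to\infty}\frac{\|G_n\|^2}{2n\log n\log\log\log n}=\frac4{9d}.
\end{equation}
\end{thm}

\begin{thm}
\label{T-CLT-C}
As $n\to\infty$,
\[
\frac{G_n}{\sqrt{n\log n}}\liml\cN\Bigl(0,\frac4{9d}I_d\Bigr).
\]
\end{thm}

\subsection{The superdiffusive regime}
For $a>1/2$, the rescaled center of mass has a random limit.

\begin{thm}
\label{T-AS-S}
The sequence $G_n/n^a$ converges almost surely and in mean square to a non-degenerate random vector $G$. More precisely,
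\[
\dE[G]=0\qquad\text{and}\qquad
\dE[GG^T]=\frac{1}{d(a+1)^2(2a-1)\Gamma(2a)}I_d.
\]
\end{thm}

\section{A scalar martingale approach}
\label{S-MA}

From now on, $u$ is a fixed unit vector of $\dR^d$ and
\[
x_n=\langle u,X_n\rangle,\qquad s_n=\langle u,S_n\rangle,\qquad g_n=\langle u,G_n\rangle.
\]
It is enough to prove the scalar version of each statement for every $u$. For convergence in law, this is the Cram\'er--Wold device. For \eqref{QSL-D} and \eqref{QSL-C}, use polarization and then take the trace. For \eqref{LIL-D} and \eqref{LIL-C}, note that a finite $\eta$-net $U$ of the unit sphere satisfies
\[
(1-\eta)\|G_n\|\le\max_{u\in U}|\langle u,G_n\rangle|\le\|G_n\|,
\]
and let $\eta$ tend to zero along a sequence.

With $\cF_0$ trivial, define
\[
\veps_n=x_n-\dE[x_n\mid\cF_{n-1}]\qquad\text{and}\qquad v_n=\dE[\veps_n^2\mid\cF_{n-1}].
\]
Clearly $|\veps_n|\le2$, $|s_n|\le n$ and $|g_n|\le n$. We write $\ell_n=\sqrt{2\log\log n}$ for $n\ge3$. The constant in a bound $O(\cdot)$ is non-random, unless the bound is said to hold almost surely.

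\begin{lem}
\label{L-REP}
There are random variables $\rho_k=O(k^{-a-1})$ such that
\begin{equation}
\label{REP}
s_n=n^a\sum_{k=1}^n\bigl(k^{-a}\veps_k+\rho_k\bigr)
=\sum_{k=1}^n\Bigl(\frac nk\Bigr)^a\veps_k+O(n^a+\log n).
\end{equation}
If $a<1$, then both $\dE[x_n^2\mid\cF_{n-1}]$ and $v_n$ tend to $1/d$ almost surely.
\end{lem}

\begin{proof}
Let $h$ be a real function on $\cE$ whose values sum to zero. Put $H_n=\sum_{k\le n}h(X_k)$ and $\veps_n^h=h(X_n)-\dE[h(X_n)\mid\cF_{n-1}]$. If the recalled step is $e$, the mean of $h(X_{n+1})$ is $ph(e)-\frac{1-p}{2d-1}h(e)=ah(e)$. Hence
\begin{equation}
\label{REC}
\dE[h(X_{n+1})\mid\cF_n]=\frac anH_n,
\qquad
H_{n+1}=\Bigl(1+\frac an\Bigr)H_n+\veps_{n+1}^h,
\end{equation}
and $H_1=\veps_1^h$. Since $(1+a/n)(n+1)^{-a}=n^{-a}+O(n^{-a-2})$ and $H_n=O(n)$,
\[
\frac{H_{n+1}}{(n+1)^a}-\frac{H_n}{n^a}=\frac{\veps_{n+1}^h}{(n+1)^a}+O(n^{-a-1}).
\]
Summation gives \eqref{REP} with $H_n$ and $\veps_k^h$ in place of $s_n$ and $\veps_k$. The choice $h(e)=\langle u,e\rangle$ proves the first claim.

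Now let $a<1$. The series $\sum\veps_k^h/k$ is a martingale bounded in $L^2$, so it converges almost surely. By Kronecker's lemma, $n^{a-1}\sum_{k\le n}k^{-a}\veps_k^h\to0$, and therefore $H_n/n\to0$ almost surely. By \eqref{REC}, $\dE[h(X_{n+1})\mid\cF_n]\to0$ almost surely. The second claim follows on taking $h(e)=\langle u,e\rangle^2-1/d$ and $h(e)=\langle u,e\rangle$.
\end{proof}

\appendix

\section{Two elementary results on martingales}
\label{A-A}

The first lemma provides the asymptotic normality and the iterated logarithm bound at the same time.

\begin{lem}
\label{L-EXP}
Let $(\veps_n)$ be martingale differences with $|\veps_n|\le2$, whose conditional variances $v_n$ tend to $1/d$ almost surely. Let $(c_{n,k})_{1\le k\le n}$ be real numbers and $\tau>0$ be such that
\[
\frac1d\sum_{k=1}^nc_{n,k}^2\longrightarrow\tau^2
\qquad\text{and}\qquad
\delta_n:=\max_{k\le n}|c_{n,k}|=o(1/\ell_n).
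\]
Put $Y_{n,m}=\sum_{k\le m}c_{n,k}\veps_k$. Then $Y_{n,n}\liml\cN(0,\tau^2)$. Moreover, if $\theta>1$ and $n_j=\lfloor\theta^j\rfloor$, then
\begin{equation}
\label{GEO}
\limsup_{j\to\infty}\frac1{\ell_{n_j}}\max_{m\le n_j}|Y_{n_j,m}|\le\tau\as
\end{equation}
\end{lem}

\begin{proof}
Put $V_{n,m}=\sum_{k\le m}c_{n,k}^2v_k$. These variables are bounded by a constant, and $V_{n,n}\to\tau^2$ almost surely by Toeplitz's lemma. For small complex $w$, Taylor's formula gives
\[
\dE[e^{w\veps_k}\mid\cF_{k-1}]=\exp\Bigl(\frac{w^2}2v_k+O(|w|^3)\Bigr)
\]
uniformly in $k$. Consequently, whenever $|z|\delta_n$ is small enough,
\[
Z_{n,m}(z):=\prod_{k=1}^m\frac{e^{zc_{n,k}\veps_k}}{\dE[e^{zc_{n,k}\veps_k}\mid\cF_{k-1}]}
=\exp\Bigl(zY_{n,m}-\frac{z^2}2V_{n,m}+O(|z|^3\delta_n)\Bigr)
\]
is a martingale in $m\le n$ with mean one.

Take $z=it$ with $t$ real. Then $Z_{n,n}(it)-\exp(itY_{n,n}+t^2\tau^2/2)$ is bounded and tends to zero almost surely. Taking expectations, we get $\dE[e^{itY_{n,n}}]\to e^{-t^2\tau^2/2}$, which is the first claim.

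Take $z=\pm\ell_n/\tau$ and $\eta>0$. The martingale is now positive. By Doob's inequality, its maximum exceeds $(\log n)^{1+\eta}$ with probability at most $(\log n)^{-1-\eta}$, which is summable along $(n_j)$. By the Borel--Cantelli lemma, almost surely, for all large $n=n_j$,
\[
\frac{\ell_n}\tau\max_{m\le n}|Y_{n,m}|
\le\frac{1+\eta}2\ell_n^2+\frac{\ell_n^2}{2\tau^2}V_{n,n}+O(\ell_n^3\delta_n)
=\Bigl(1+\frac\eta2+o(1)\Bigr)\ell_n^2.
\]
As $\eta$ is arbitrary, \eqref{GEO} follows.
\end{proof}

For $b<1/2$, the lemma applies to $c_{n,k}=n^{-1/2}(n/k)^b$, because $\sum_kc_{n,k}^2\to1/(1-2b)$ and $\delta_n=n^{\max(b,0)-1/2}$. With $\theta=2$, it shows that $\max_{m\le n}|\sum_{k\le m}k^{-b}\veps_k|=O(n^{1/2-b}\ell_n)$ almost surely along the powers of two. By monotonicity of the maximum, this holds along all integers. Thus
\begin{equation}
\label{ROUGH}
\sum_{k=1}^n\Bigl(\frac nk\Bigr)^b\veps_k=O(\sqrt n\,\ell_n)\as
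\end{equation}

The second lemma is the telescoping argument.

\begin{lem}
\label{L-TEL}
Let $(Q_n)$ be adapted and square-integrable, and let $(t_n)_{n\ge3}$ be positive numbers increasing to infinity. Suppose that, almost surely,
\[
Q_n=o(t_n)\qquad\text{and}\qquad\sum_{n\ge3}\frac{\Var(Q_{n+1}\mid\cF_n)}{t_n^2}<\infty.
\]
Then $\sum_{k<n}\dE[Q_{k+1}-Q_k\mid\cF_k]=o(t_n)$ almost surely.
\end{lem}

\begin{proof}
The sum equals $Q_n-Q_1-\sum_{k<n}D_{k+1}$, where $D_{k+1}=Q_{k+1}-\dE[Q_{k+1}\mid\cF_k]$. The martingale $\sum_{k\ge3} D_{k+1}/t_k$ has an almost surely finite predictable quadratic variation, so it converges almost surely. Kronecker's lemma gives $\sum_{k<n}D_{k+1}=o(t_n)$.
\end{proof}

\section{Proofs of the almost sure results}
\label{A-B}

\subsection{The diffusive regime}

\begin{proof}[Proof of Theorem \ref{T-AS-D}]
By \eqref{REP} and \eqref{ROUGH} with $b=a$, we have $s_n=O(\sqrt n\,\ell_n)$ almost surely. The average $g_n$ inherits this bound, so that
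\begin{equation}
\label{RN}
R_n:=1+|s_n|+|g_n|=O(\sqrt n\,\ell_n)\as
\end{equation}
This implies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-QSL-D}]
Both parts use the identity
\begin{equation}
\label{INC}
g_{n+1}-g_n=\frac{s_n+x_{n+1}-g_n}{n+1}=\frac{s_n-g_n}n+O\Bigl(\frac1n\Bigr),
\end{equation}
which also shows that $|g_{n+1}-g_n|\le R_n/n\le3$.

\smallskip
\noindent\emph{The iterated logarithm bound.}
Averaging \eqref{REP}, we find
\begin{equation}
\label{REP-G}
\frac{g_n}{\sqrt n}=\sum_{k=1}^nc_{n,k}\veps_k+o(1),
\qquad\text{where}\qquad
c_{n,k}=\frac1{n^{3/2}}\sum_{i=k}^n\Bigl(\frac ik\Bigr)^a.
\end{equation}
These weights are at most $n^{\max(a,0)-1/2}$. Expand their squares, and use $\sum_{k\le n}k^\gamma\sim n^{\gamma+1}/(\gamma+1)$ successively for $\gamma=-2a$, $1-a$ and $2$. This gives
\begin{equation}
\label{VAR}
\sum_{k=1}^nc_{n,k}^2
=\frac2{n^3}\sum_{j=1}^nj^a\sum_{i=1}^ji^a\sum_{k=1}^ik^{-2a}+O\Bigl(\frac1n\Bigr)
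\longrightarrow\frac2{3(1-2a)(2-a)},
\end{equation}
where the error accounts for the diagonal $i=j$. (The triple sum is a discrete form of the covariance integral in \cite{Bertenghi}.) Hence Lemma \ref{L-EXP} applies with $\tau=\sigma$.

By \eqref{RN} and \eqref{INC}, there is an almost surely finite $K$ such that $|g_{n+1}-g_n|\le K\ell_n/\sqrt n$ for all $n\ge3$. Let $\theta>1$ and $n_j=\lfloor\theta^j\rfloor$. Since $\ell_n/\sqrt n$ is eventually decreasing, for large $j$ and $n_j\le n\le n_{j+1}$ we have
\[
\frac{|g_n|}{\sqrt n\,\ell_n}\le\frac{|g_{n_j}|}{\sqrt{n_j}\,\ell_{n_j}}+K\,\frac{n_{j+1}-n_j}{n_j}.
\]
By \eqref{GEO} and \eqref{REP-G}, the upper limit of the right-hand side is at most $\sigma+K(\theta-1)$ almost surely. Letting $\theta$ decrease to $1$ along a sequence proves \eqref{LIL-D}.

\smallskip
\noindent\emph{The quadratic strong law.}
From $s_{n+1}=s_n+x_{n+1}$ and \eqref{INC},
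\begin{align*}
s_{n+1}^2-s_n^2&=2s_nx_{n+1}+x_{n+1}^2,\\
s_{n+1}g_{n+1}-s_ng_n&=g_nx_{n+1}+s_n(s_n-g_n)/n+O(R_n/n),\\
g_{n+1}^2-g_n^2&=2g_n(s_n-g_n)/n+O(R_n/n).
\end{align*}
In particular, these three increments are $O(R_n)$. For an adapted sequence $(\xi_n)$, write
\[
\cD\xi_n=\dE[\xi_{n+1}-\xi_n\mid\cF_n]-\frac{\xi_n}n
=(n+1)\,\dE\Bigl[\frac{\xi_{n+1}}{n+1}-\frac{\xi_n}n\Bigm|\cF_n\Bigr].
\]
We know that $\dE[x_{n+1}\mid\cF_n]=as_n/n$ and $\dE[x_{n+1}^2\mid\cF_n]\to1/d$. Moreover, $R_n/n$ is $\cF_n$-measurable and tends to zero. Therefore, almost surely,
\begin{align*}
\cD(s_n^2)&=\frac1d-(1-2a)\frac{s_n^2}n+o(1),\\
\cD(s_ng_n)&=\frac{s_n^2}n-(2-a)\frac{s_ng_n}n+o(1),\\
\cD(g_n^2)&=2\,\frac{s_ng_n}n-3\,\frac{g_n^2}n+o(1).
\end{align*}
This system is triangular. The terms in $s_n^2$ and $s_ng_n$ cancel for the combination
\[
q_n=\frac13\Bigl(g_n^2+\frac2{2-a}\,s_ng_n+\frac2{(1-2a)(2-a)}\,s_n^2\Bigr),
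\]
which leaves $\cD q_n=\sigma^2-g_n^2/n+o(1)$.

Let $Q_n=q_n/n$. Since $q_n=O(R_n^2)$ and $q_{n+1}-q_n=O(R_n)$, the bound \eqref{RN} yields
\[
Q_n=O(\log\log n),
\qquad
\Var(Q_{n+1}\mid\cF_n)=O\Bigl(\frac{\log\log n}n\Bigr)\as
\]
Hence Lemma \ref{L-TEL} applies with $t_n=\log n$, and
\[
\sum_{k<n}\frac1{k+1}\Bigl(\sigma^2-\frac{g_k^2}k+o(1)\Bigr)=o(\log n)\as
\]
It follows that $\sum_{k\le n}g_k^2/k^2\sim\sigma^2\log n$ almost surely, which proves \eqref{QSL-D}.
\end{proof}

\subsection{The critical regime}

\begin{proof}[Proof of Theorems \ref{T-AS-C} and \ref{T-QSL-C}]
Put $M_n=\sum_{k\le n}\veps_k/\sqrt k$. Average \eqref{REP} and use $\sum_{i=k}^n\sqrt i=\frac23(n^{3/2}-k^{3/2})+O(\sqrt n)$ to get
\[
g_n=\frac23\sqrt n\,M_n-\frac23\sum_{k=1}^n\frac kn\,\veps_k+O(\sqrt n).
\]
This is the decomposition of \cite{BL21}, with powers in place of Gamma functions. By \eqref{ROUGH} with $b=-1$,
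\begin{equation}
\label{RED}
\frac{g_n}{\sqrt{n\log n}}=\frac23\,\frac{M_n}{\sqrt{\log n}}+o(1)\as
\end{equation}

Stout's theorem \cite{Stout} implies the following. If a real martingale $(M_n)$ has uniformly bounded increments and its predictable quadratic variation $\langle M\rangle_n$ tends to infinity almost surely, then
\[
\limsup_{n\to\infty}\frac{M_n^2}{2\langle M\rangle_n\log\log\langle M\rangle_n}=1\as
\]
Here $\langle M\rangle_n=\sum_{k\le n}v_k/k\sim(\log n)/d$ by Lemma \ref{L-REP}. Together with \eqref{RED}, this proves \eqref{LIL-C}, and hence Theorem \ref{T-AS-C}.

For the quadratic strong law, let $\lambda_n=\sum_{k\le n}1/k$ and $Q_n=M_n^2/\lambda_n$. Then
\[
\dE[Q_{n+1}-Q_n\mid\cF_n]=\frac{v_{n+1}-Q_n}{(n+1)\lambda_{n+1}}.
\]
Since $M_{n+1}^2-M_n^2=O((1+|M_n|)/\sqrt n)$, the bound just obtained on $M_n$ gives
\[
Q_n=O(\log\log\log n),
\qquad
\Var(Q_{n+1}\mid\cF_n)=O\Bigl(\frac{\log\log\log n}{n\log n}\Bigr)\as
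\]
Lemma \ref{L-TEL} therefore applies with $t_n=\log\log n$. As $v_n\to1/d$ and $\lambda_n\sim\log n$, it shows that
\[
\frac1{\log\log n}\sum_{k=2}^n\frac1{k\log k}\Bigl(\frac{M_k}{\sqrt{\log k}}\Bigr)^2\longrightarrow\frac1d\as
\]
By Minkowski's inequality and Toeplitz's lemma, adding $o(1)$ inside the square does not change this limit. Thus \eqref{QSL-C} follows from \eqref{RED}.
\end{proof}

\subsection{The superdiffusive regime}

\begin{proof}[Proof of Theorem \ref{T-AS-S}]
For $a>1/2$, the martingale $\sum k^{-a}\veps_k$ is bounded in $L^2$ and the series $\sum\rho_k$ converges uniformly. By \eqref{REP}, $s_n/n^a$ converges almost surely and in $L^2$ to some $L$. Toeplitz's lemma then gives, in both senses,
\[
\frac{g_n}{n^a}=\frac1{n^{a+1}}\sum_{k=1}^nk^a\,\frac{s_k}{k^a}\longrightarrow\frac L{a+1}.
\]
By \eqref{REC}, $\dE[H_n]=0$ for every $n$ and every $h$ with zero sum. Hence $\dE[L]=0$ and $\dE[x_n^2]=1/d$. The moments $m_n=\dE[s_n^2]$ thus satisfy $m_1=1/d$ and $m_{n+1}=(1+2a/n)m_n+1/d$. By induction,
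\[
m_n=\frac1{d(2a-1)}\Bigl(\frac{\Gamma(n+2a)}{\Gamma(n)\Gamma(2a)}-n\Bigr).
\]
Therefore $\dE[L^2]=\lim m_n/n^{2a}=1/(d(2a-1)\Gamma(2a))$ for every unit vector $u$, which gives the covariance matrix of $G$.
\end{proof}

\section{Proofs of the central limit theorems}
\label{A-C}

\subsection{The diffusive regime}

\begin{proof}[Proof of Theorem \ref{T-CLT-D}]
We checked that the weights in \eqref{REP-G} satisfy the hypotheses of Lemma \ref{L-EXP} with $\tau=\sigma$. Hence $g_n/\sqrt n\liml\cN(0,\sigma^2)$.
\end{proof}

\subsection{The critical regime}

\begin{proof}[Proof of Theorem \ref{T-CLT-C}]
Apply Lemma \ref{L-EXP} to $c_{n,k}=(k\log n)^{-1/2}$, for which $\tau^2=1/d$ and $\delta_n=(\log n)^{-1/2}$. It gives $M_n/\sqrt{\log n}\liml\cN(0,1/d)$, and \eqref{RED} completes the proof.
\end{proof}

\end{document}
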